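\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=27mm,bottom=27mm,left=22mm,right=22mm]{geometry}
\usepackage{booktabs,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}

\title{The Fredman--Koml\'os bound is far from sharp\\ for balanced perfect hashing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the gap between the two classical bounds on the rate of perfect $q$-hash codes. With $p_q=q!/q^q$, the probabilistic lower bound $B_q$ has order $p_q/q$, and the Fredman--Koml\'os upper bound is $qp_q$. We lower the upper bound to $O(p_q)$ for balanced codes, whose $q$-subsets are all separated in a comparable number of coordinates. Thus a $\delta$-balanced family of perfect hash functions from $[M]$ to $[q]$, with $M\ge q^2$, has $\Omega_\delta(e^q\ln M/\sqrt q)$ members. This reduces the gap to the construction of Alon and Gutner from order $q^2$ to order $q$. For arbitrary codes we bound the rate in terms of one exponential moment, obtaining $O(p_q\ln q)$ whenever that moment is as small as for random codes. We also bound what concatenation can achieve. No linear inner code, of any length, yields more than $(1+o(1))B_q\ln q$. For pairwise uniform inner codes of length at most $e^{\alpha q}$, where $0<\alpha<1$, the best increment over $B_q$ is $\exp((\alpha-3)q+o(q))$, so the simplex codes of Li and Shi have the optimal exponent. Whether the Fredman--Koml\'os bound can be improved by an unbounded factor for unrestricted codes remains open.
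\end{abstract}

\section{Introduction}

Fix an integer $q\ge3$ and put $[q]=\{1,\ldots,q\}$. A coordinate \emph{separates} $q$ words over $[q]$ if they carry $q$ different symbols there. A code $C\subseteq[q]^N$ is a \emph{perfect $q$-hash code} if each of its $q$-element subsets is separated by some coordinate. Reading the coordinates as functions on $C$ turns such a code into a family of $N$ perfect hash functions on a universe of size $M=|C|$. These families are used in color coding \cite{AYZ1995}, and the codes arise in zero-error list decoding \cite{Elias1988}.

Write $M(N,q)$ for the maximum of $|C|$ over perfect $q$-hash codes of length $N$. The central quantity in the subject is
\[ R_q=\limsup_{N\to\infty}\frac{\log_2M(N,q)}{N}.\]

\subsection{Bounds and the quadratic gap}

Let $p_q=q!/q^q$ and $B_q=-\log_2(1-p_q)/(q-1)$. Fredman and Koml\'os \cite{FK1984} proved that
\begin{equation}\label{eq:classical}
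B_q\le R_q\le qp_q;
\end{equation}
see also \cite{Korner1986,Nilli1994}. The ratio of the two sides is asymptotic to $q^2\ln2$.

The upper bound was improved for $q=4$ in \cite{DGR2020} and for all $q\ge5$ in \cite{GR2022,CD2021,DCD2022}. For $q=3$, Girardi, Della Fiore, Lami and Dalai \cite{GDLD2026} recently proved that $R_3<\log_2(3/2)$. The lower bound was improved for $q=3$ by K\"orner and Marton \cite{KM1988}, and the current record is due to Sun and Ge \cite{SG2026}. Xing and Yuan \cite{XY2023} improved it for all large $q$ by concatenating a short inner code with a random outer code. Li and Shi \cite{LS2026} extended this to every $q\ge3$. With inner codes of exponential length, they also obtained $R_q\ge B_q+e^{-(2+\eta)q}$ for each fixed $\eta>0$ and all large $q$. To our knowledge, none of these results changes the order of either side of \eqref{eq:classical} as $q\to\infty$.

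The same gap occurs for the families needed in approximate counting. For a $q$-element subset $T\subseteq C$, let $X(T)$ be the number of coordinates that separate it. Following Alon and Gutner \cite{AG2010}, call $C$ \emph{$\delta$-balanced} if there is a number $\tau>0$ with $\tau/\delta\le X(T)\le\delta\tau$ for every $T$. Let $R_q(\delta)$ be defined like $R_q$, but with $\delta$-balanced codes. For $1<\delta\le2$, they showed that length
\begin{equation}\label{eq:AG}
N=O\left(\frac{e^q\sqrt q\,\ln M}{(\delta-1)^2}\right)
\end{equation}
suffices, so that $R_q(\delta)=\Omega_\delta(p_q/q)$. Exact balance forces $N=\Omega_q(M^{\lfloor q/2\rfloor})$ \cite{AG2009,Pratt2019}. For fixed $\delta>1$, however, we know of no earlier upper bound on $R_q(\delta)$ of smaller order than $qp_q$.

In this paper, we gain a factor of order $q$ over the Fredman--Koml\'os bound for balanced codes, and a factor of order $q/\ln q$ under a moment condition that random codes satisfy. We then bound the concatenation method from above. We do not improve the upper bound on $R_q$ itself. Each of these gains depends on a hypothesis on the code, which we have not been able to remove.

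\subsection{Main results}

Our first theorem bounds a code by the number of different separation counts that occur in it.

\begin{theorem}\label{thm:rank}
Let $C\subseteq[q]^N$ be a perfect $q$-hash code with $M\ge q$ words, and let $j=\lfloor q/2\rfloor$. If $X(T)$ takes at most $d$ distinct values, then
\begin{equation}\label{eq:rank}
\binom Mj\le\sum_{s=0}^d\binom Ns\binom qj^s.
\end{equation}
Consequently,
\begin{equation}\label{eq:ranklog}
\ln\frac Mj\le\frac{qd\ln(2e)+p_qN}{j}.
\end{equation}
\end{theorem}

The average of $X(T)$ is at most about $p_qN$. Hence Theorem~\ref{thm:rank} has the following consequence.

\begin{corollary}\label{cor:balanced}
Let $\delta\ge1$.
\begin{enumerate}
\item[(1)] Every $\delta$-balanced code with $M\ge q^2$ words has length
\[ N\ge\frac{\ln M}{24\,\delta^2p_q}.\]
\item[(2)] For every $q\ge3$,
\[ R_q(\delta)\le\frac{q(\delta^2-1)\log_2(2e)+\log_2e}{\lfloor q/2\rfloor}\,p_q.\]
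In particular, $R_q(\delta)\le\bigl(4.89(\delta^2-1)+o(1)\bigr)p_q$ for fixed $\delta$ as $q\to\infty$.
\end{enumerate}
\end{corollary}

Since $1/p_q\sim e^q/\sqrt{2\pi q}$, part (1) is within a factor $O_\delta(q)$ of \eqref{eq:AG}.

Theorem~\ref{thm:rank} needs information about every $q$-subset. The next theorem needs only an average. For distinct words $x_1,\ldots,x_{q-2},y,z$ of $C$, let $Z$ count the coordinates in which $x_1,\ldots,x_{q-2}$ have distinct symbols and neither $y$ nor $z$ repeats one of them. Define
\[ \Lambda(C)=\log_2\E\,3^Z,\]
where the ordered $q$-tuple of distinct words is chosen uniformly.

\begin{theorem}\label{thm:moment}
Let $C\subseteq[q]^N$ be a perfect $q$-hash code with $M\ge q^2$ words. Then
\begin{equation}\label{eq:moment}
M\le6\sum_{s=0}^{\lceil\Lambda(C)\rceil+4}\binom{\lfloor12qp_qN\rfloor}{s}.
\end{equation}
In particular, for $0<K\le q$, codes with $\Lambda(C)\le Kp_qN$ have asymptotic rate at most $Kp_q\log_2(12eq/K)$.
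\end{theorem}

The random codes behind \eqref{eq:classical} satisfy the hypothesis with $K=6$ (Remark~\ref{rem:random}). In the other direction, a code whose rate is much larger than $p_q\ln q$ must have a much heavier upper tail for $Z$ than a random code has.

We now turn to concatenation. For a nonempty code $C\subseteq[q]^\ell$, let $F(C)$ be the probability that no coordinate separates $q$ words drawn independently and uniformly from $C$. Put
\[ \Phi(C)=-\frac{\log_2F(C)}{\ell(q-1)}.\]
Xing and Yuan \cite[Lemma 2.3]{XY2023} proved that $R_q\ge\Phi(C)$, and the full space gives $\Phi([q]^\ell)=B_q$. For linear inner codes, this method gains at most a logarithmic factor, however long the inner code is.

\begin{theorem}\label{thm:linear}
Let $q$ be a prime power. Every linear code $C\subseteq\F_q^\ell$ satisfies
\[ \Phi(C)\le\frac{q}{q-1}\,B_q\ln q.\]
\end{theorem}

A code of length $\ell\ge2$ is \emph{pairwise uniform} if any two coordinates of a uniform codeword are independent and uniform. For such codes of length at most $e^{(1-\varepsilon)q}$, Li and Shi \cite[Theorem 1.7]{LS2026} bounded the increment $\Phi(C)-B_q$ by $\ell^2e^{-3q+o(q)}$. Their simplex codes attain $\ell e^{-3q+o(q)}$. We show that the smaller quantity is the correct one.

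\begin{theorem}\label{thm:pairwise}
Fix $0<\varepsilon<1$. As $q\to\infty$, uniformly over pairwise uniform codes $C$ of length $\ell\le e^{(1-\varepsilon)q}$,
\begin{equation}\label{eq:pairwise}
\Phi(C)\le B_q+\ell\exp(-3q+o(q)).
\end{equation}
For each fixed $0<\alpha<1$, the maximum of $\Phi(C)-B_q$ over pairwise uniform codes of length at most $e^{\alpha q}$ is $\exp((\alpha-3)q+o(q))$.
\end{theorem}

Table~\ref{tab:bounds} collects the orders of magnitude, with $1<\delta\le2$ and $0<\alpha<1$ fixed. In its last row, factors $e^{o(q)}$ are suppressed.

\begin{table}[t]
\centering
\caption{Comparison of bounds as $q\to\infty$.}
\label{tab:bounds}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}llll@{}}
\toprule
Quantity & Attained & Earlier bound & This paper\\
\midrule
Rate, $\delta$-balanced codes & $p_q/q$ & $qp_q$ & $p_q$\\
Rate, codes with $\Lambda(C)\le6p_qN$ & $p_q/q$ & $qp_q$ & $p_q\ln q$\\
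$\Phi(C)$, linear $C$ & $p_q/q$ & $qp_q$ & $(p_q\ln q)/q$\\
$\Phi(C)-B_q$, pairwise uniform, $\ell\le e^{\alpha q}$ & $e^{(\alpha-3)q}$ & $e^{(2\alpha-3)q}$ & $e^{(\alpha-3)q}$\\
\bottomrule
\end{tabular}
\end{table}

Section~\ref{sec:prelim} states the tools that we use. Sections~\ref{sec:rank}--\ref{sec:pairwise} prove the four theorems in order, and Section~\ref{sec:conclusion} describes what remains open.

\section{Preliminaries}\label{sec:prelim}

From now on we write $p=p_q$ and $(n)_k=n(n-1)\cdots(n-k+1)$. By Stirling's formula, $p\ge e^{-q}$ and $\ln p=-q+O(\ln q)$.

\subsection{Separation counts}

\begin{lemma}\label{lem:distinct}
Let $C\subseteq[q]^N$ have $M$ words, fix a coordinate, and let $1\le k\le q$.
\begin{enumerate}
\item[(i)] The probability that $k$ independent uniform codewords have distinct symbols in this coordinate is at most $(q)_k/q^k$. This number is $p$ for $k=q$ and $qp$ for $k=q-1$.
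\item[(ii)] If $M\ge k$ and the words are drawn without replacement, the same bound holds with the extra factor $M^k/(M)_k$. This factor is at most $2$ when $M\ge q^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The probability in (i) is $k!$ times the $k$th elementary symmetric polynomial of the symbol frequencies. By Maclaurin's inequality, it is largest when all frequencies equal $1/q$. For (ii), condition on the event that the words are distinct, which has probability $(M)_k/M^k\ge1-\binom k2/M$.
\end{proof}

For $a>0$ and $0<t\le1$, the binomial theorem gives
\begin{equation}\label{eq:binomial}
\sum_{s=0}^d\binom nsa^s\le t^{-d}(1+ta)^n\le t^{-d}e^{tan}.
\end{equation}

\subsection{Ranks and polynomials}

We need three classical results.

\begin{lemma}[Gottlieb \cite{Gottlieb1966}]\label{lem:gottlieb}
If $j\le m\le M-j$, then the inclusion matrix of the $j$-subsets versus the $m$-subsets of an $M$-element set has rank $\binom Mj$ over $\mathbb Q$.
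\end{lemma}

\begin{lemma}[\cite{KLP1968}; see also \cite{AF1993}]\label{lem:RM}
Let $D=a(q-1)+b$ with integers $a\ge0$ and $0\le b<q-1$. A polynomial of degree at most $D$ that does not vanish everywhere on $\F_q^n$ is nonzero on at least a fraction $(1-b/q)q^{-a}$ of $\F_q^n$.
\end{lemma}

The convex function $b\mapsto q^{-b/(q-1)}$ agrees with $1-b/q$ at $b=0$ and $b=q-1$. Therefore the fraction in Lemma~\ref{lem:RM} is at least $q^{-D/(q-1)}$.

\begin{lemma}[Markov's inequality for polynomials \cite{BE1995}]\label{lem:markov}
A real polynomial $g$ of degree at most $n$ satisfies $\max_{[-1,1]}|g'|\le n^2\max_{[-1,1]}|g|$.
\end{lemma}

\subsection{An entropy bound for separation intersections}

For a probability distribution $\nu$ on $[q]^h$, let $t(\nu)$ be the probability that all $h$ coordinates separate $q$ independent samples from $\nu$. For a code $C$ and a set $J$ of coordinates, let $\mu_J$ be the law of the projection of a uniform codeword onto $J$.

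Li and Shi \cite[Lemma 2.6]{LS2026}, following Luria \cite{Luria2017}, proved the following. For each fixed $h\ge3$, there is a function $\Theta_h=\Theta_h(q)=\exp(-hq+o(q))$ such that $t(\mu_J)\le\Theta_h$ for every pairwise uniform code and every set $J$ of $h$ coordinates. We need this bound for distributions.

\begin{lemma}\label{lem:entropy}
If all two-coordinate marginals of a distribution $\nu$ on $[q]^h$ are uniform, then $t(\nu)\le\Theta_h$.
\end{lemma}

\begin{proof}
These distributions form a rational polytope, and $t$ is continuous, so we may assume that $\nu$ is rational. Identify $[q]$ with $\Z/q\Z$, and write $\nu$ as the empirical distribution of a list $a_1,\ldots,a_m$. Choose $n$ with $q^n\ge m$ and distinct $\kappa_1,\ldots,\kappa_m\in(\Z/q\Z)^n$. The words
\[ (a_k,\ b,\ b',\ \kappa_k-b-b'),\qquad k\in[m],\quad b,b'\in(\Z/q\Z)^n,\]
are distinct. Given $k$, any two of their last $3n$ coordinates are independent and uniform. Hence they form a pairwise uniform code, whose projection onto the first $h$ coordinates has law $\nu$.
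\end{proof}

\section{Proof of Theorem~\ref{thm:rank} and Corollary~\ref{cor:balanced}}\label{sec:rank}

We split a $q$-subset into two halves and express the disjointness of the halves as a polynomial in the separation count. The case $d=1$ is the rank argument for exactly balanced families \cite{AG2009}. The passage to several values follows the polynomial method for restricted intersections \cite{RW1975,FW1981}.

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
All matrices below have rows indexed by the $j$-subsets $A$ of $C$ and columns indexed by its $(q-j)$-subsets $B$. Let $D(A,B)$ be $1$ if $A\cap B=\emptyset$ and $0$ otherwise. Replacing $B$ by its complement turns $D$ into an inclusion matrix with $m=M-q+j$. Since $M\ge q\ge2j$, Lemma~\ref{lem:gottlieb} shows that $D$ has rank $\binom Mj$.

Let $A_i$ and $B_i$ be the sets of symbols that $A$ and $B$ carry in coordinate $i$. Let $\sigma_i(A,B)$ be the indicator of $A_i\cup B_i=[q]$. Since $|A_i|\le j$ and $|B_i|\le q-j$, we have
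\[ \sigma_i(A,B)=\sum_{S\subseteq[q],\ |S|=j}\mathbf 1[A_i=S]\,\mathbf 1[B_i=[q]\setminus S].\]
Thus $\sigma_i$ has rank at most $\binom qj$. An entrywise product of $s$ such matrices has rank at most $\binom qj^s$.

Put $Y(A,B)=\sum_i\sigma_i(A,B)$. If $A$ and $B$ intersect, then $|A\cup B|<q$ and $Y(A,B)=0$. Otherwise $Y(A,B)=X(A\cup B)$, which belongs to a fixed set $L$ of at most $d$ positive integers. The polynomial
\[ P(y)=1-\prod_{v\in L}\Bigl(1-\frac yv\Bigr)\]
vanishes at $0$ and equals $1$ on $L$. Hence $D(A,B)=P(Y(A,B))$ for all $A$ and $B$.

Write $P(y)=\sum_{s=0}^dc_s\binom ys$ with rational $c_s$. Since each $\sigma_i$ is an indicator,
\[ D(A,B)=\sum_{s=0}^dc_s\sum_{I\subseteq[N],\ |I|=s}\ \prod_{i\in I}\sigma_i(A,B).\]
Comparing ranks proves \eqref{eq:rank}.

Now apply \eqref{eq:binomial} with $a=\binom qj$ and $t=p/a$. Since $a\le2^q$ and $p\ge e^{-q}$, the right-hand side of \eqref{eq:rank} is at most $(2e)^{qd}e^{pN}$. The left-hand side is at least $(M/j)^j$, which gives \eqref{eq:ranklog}.
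\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:balanced}]
A $\delta$-balanced code is a perfect $q$-hash code. Let $\bar X$ be the average of $X(T)$. By Lemma~\ref{lem:distinct},
\[ \min X\le\bar X\le\frac{M^q}{(M)_q}\,pN,\qquad\text{and}\qquad\max X\le\delta^2\min X.\]
If $M\ge q^2$, then $X$ takes at most $\max X\le2\delta^2pN$ values. Since $q/j\le3$ and $j\le\sqrt M$, it follows from \eqref{eq:ranklog} that
\[ \tfrac12\ln M\le\ln\frac Mj\le\bigl(6\delta^2\ln(2e)+1\bigr)pN\le12\delta^2pN.\]
This proves (1).

For (2), fix $q$. We may assume that $M\to\infty$ as $N\to\infty$. The number of values of $X$ is at most
\[ \max X-\min X+1\le(\delta^2-1)(1+o(1))pN+1.\]
Substitute this into \eqref{eq:ranklog}, divide by $N\ln2$, and let $N\to\infty$. The last assertion follows from $2\log_2(2e)<4.89$.
\end{proof}

\section{Proof of Theorem~\ref{thm:moment}}\label{sec:moment}

The proof of the upper bound in \eqref{eq:classical} fixes $q-2$ words and applies Hansel's lemma \cite{Hansel1964} to the others. Say that $u,v\in\{-1,0,1\}^n$ \emph{conflict} if $u_iv_i=-1$ for some $i$. Hansel's lemma implies that a family of pairwise conflicting vectors with supports of size at most $w$ has at most $2^w$ members. We replace $2^w$ by a partial binomial sum when the supports overlap little.

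The sum of squares used below also appears in the work of Girardi, Della Fiore, Lami and Dalai \cite{GDLD2026}. They analyze it through a parity identity for ternary words, whereas we truncate it by degree.

\begin{lemma}\label{lem:hansel}
Let $V\subseteq\{-1,0,1\}^n$ consist of $m\ge2$ pairwise conflicting vectors, each with support of size at most an integer $w$. Let $Z(u,v)$ be the size of the common support of $u$ and $v$. Suppose that the average of $3^{Z(u,v)}$ over distinct $u,v\in V$ is at most $2^d$, where $d\ge0$ is an integer. Then
\[ m\le2\sum_{s=0}^d\binom ws.\]
\end{lemma}

\begin{proof}
Write $u_I=\prod_{i\in I}u_i$ for $I\subseteq[n]$, and put $G(u,v)=\sum_{|I|\le d}u_Iv_I$. Keeping only the term $I=\emptyset$, we obtain
\begin{equation}\label{eq:sos}
\sum_{u,v\in V}G(u,v)=\sum_{|I|\le d}\Bigl(\sum_{u\in V}u_I\Bigr)^2\ge m^2.
\end{equation}
On the diagonal, $G(u,u)\le\sum_{s\le d}\binom ws$.

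If $u\ne v$, then the conflict gives $\sum_Iu_Iv_I=\prod_i(1+u_iv_i)=0$. Hence, with $Z=Z(u,v)$,
\[ G(u,v)=-\sum_{|I|>d}u_Iv_I\le\sum_{s>d}\binom Zs\le2^{-d-1}\sum_s\binom Zs2^s=2^{-d-1}3^Z.\]
By the hypothesis, the off-diagonal terms contribute at most $m^2/2$ to \eqref{eq:sos}. Therefore $m^2/2\le m\sum_{s\le d}\binom ws$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moment}]
Choose an ordered tuple $(x_1,\ldots,x_{q-2},y,z)$ of distinct codewords uniformly, and write $x=(x_1,\ldots,x_{q-2})$ and $\Lambda=\Lambda(C)$. Let $W$ count the coordinates in which $x_1,\ldots,x_{q-2},y$ have distinct symbols. By Lemma~\ref{lem:distinct}, $\E W\le2qpN$. Two applications of Markov's inequality show that some choice of $x$ satisfies both
\[ \E(W\mid x)\le6qpN\qquad\text{and}\qquad\E(3^Z\mid x)\le3\cdot2^\Lambda.\]
Fix this $x$.

There are $M'=M-q+2$ other codewords. Since $M\ge q^2\ge9$, we have $M'\ge2M/3$ and $M'\ge8$. Keep those words $y$ for which $W\le w:=\lfloor12qpN\rfloor$. Their number $m$ satisfies $m\ge M'/2$, so $m\ge M/3$ and $m\ge4$. The average of $3^Z$ over distinct pairs of kept words is at most
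\[ \frac{M'(M'-1)}{m(m-1)}\cdot3\cdot2^\Lambda\le\Bigl(4+\frac2{m-1}\Bigr)\cdot3\cdot2^\Lambda\le2^d,\qquad d=\lceil\Lambda\rceil+4.\]

Let $S$ be the set of coordinates in which the words of $x$ have distinct symbols. For $i\in S$, call the two unused symbols $a_i$ and $b_i$. Assign to a kept word $y$ the vector in $\{-1,0,1\}^S$ whose $i$th entry is $1$ if $y_i=a_i$, is $-1$ if $y_i=b_i$, and is $0$ otherwise. Its support has size $W\le w$, and the vectors of $y$ and $z$ have a common support of size $Z$.

If $y\ne z$, some coordinate separates $x_1,\ldots,x_{q-2},y,z$. That coordinate lies in $S$, and the two vectors conflict there. Lemma~\ref{lem:hansel} now gives \eqref{eq:moment}.

Finally, suppose that $\Lambda\le KpN$. Applying \eqref{eq:binomial} with $a=1$ and $t=K/(12q)$, we obtain $M\le6(12q/K)^{KpN+5}e^{KpN}$. This implies the bound on the rate.
\end{proof}

\begin{remark}\label{rem:random}
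For independent uniform words of $[q]^N$, each coordinate is counted by $Z$ with probability $2p$. Hence $\E\,3^Z=(1+4p)^N$. Choose $\lfloor2^{RN}\rfloor$ such words with $0<R<B_q$, and delete one word from each unseparated $q$-subset. For large $N$, Markov's inequality shows that with positive probability at least half of the words remain and
\[ \Lambda(C)\le N\log_2(1+4p)+O_q(1)\le6pN.\]
\end{remark}

\begin{remark}\label{rem:tree}
The moment hypothesis cannot be dropped from Lemma~\ref{lem:hansel}. Index the coordinates by the internal vertices of a complete binary tree of depth $w$, and record by $\pm1$ the turns along each path from the root to a leaf. This gives $2^w$ pairwise conflicting vectors with supports of size $w$.
\end{remark}

\section{Proof of Theorem~\ref{thm:linear}}\label{sec:linear}

Once $q-1$ words are fixed, the last word fails to complete a separation exactly when it avoids a collection of affine hyperplanes. Della Fiore and Dalai \cite{DD2025} used hyperplane coverings to bound linear hash codes. Here we need the proportion of points left uncovered.

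\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Fix $x_1,\ldots,x_{q-1}\in C$, not necessarily distinct. Let $S$ be the set of coordinates in which they have distinct symbols, and let $u_i$ be the unused symbol for $i\in S$. No coordinate separates $x_1,\ldots,x_{q-1},z$ if and only if
\[ f(z)=\prod_{i\in S}(z_i-u_i)\ne0.\]
After a basis of $C$ is chosen, $f$ is a polynomial of degree at most $|S|$ on $\F_q^{\dim C}$. It is nonzero at $x_1$. By Lemma~\ref{lem:RM}, it is therefore nonzero on at least a fraction $q^{-|S|/(q-1)}$ of $C$.

Now let $x_1,\ldots,x_{q-1}$ be independent and uniform. By Lemma~\ref{lem:distinct}(i), $\E|S|\le qp\ell$. Jensen's inequality gives
\[ F(C)\ge\E\,q^{-|S|/(q-1)}\ge q^{-qp\ell/(q-1)}.\]
Thus $\Phi(C)\le qp\log_2q/(q-1)^2$. Since $B_q\ge p/((q-1)\ln2)$, the theorem follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:pairwise}}\label{sec:pairwise}

As in \cite{LS2026}, we truncate inclusion--exclusion at a fixed order. There are two new points. The total dependence among sets of $h$ coordinates is smaller by a factor of about $\ell$ than the number of such sets. Moreover, the probability that a set of coordinates separates the sample differs from $p^h$ only in proportion to its dependence.

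Let $C\subseteq[q]^\ell$ be pairwise uniform, and identify $[q]$ with $\Z/q\Z$. For a set $J$ of $h$ coordinates, put
\[ f_J=q^h\mu_J\qquad\text{and}\qquad\Delta_J=q^{-h}\sum_{a\in[q]^J}(f_J(a)-1)^2.\]

\subsection{Dependence among coordinates}

\begin{lemma}\label{lem:bessel}
For every $h\ge1$, we have $\sum_{|J|=h}\Delta_J\le q^h\ell^{h-1}$.
\end{lemma}

\begin{proof}
Let $\omega=e^{2\pi i/q}$, and let $\hat\mu(\xi)=\E_{x\in C}\,\omega^{\xi\cdot x}$ for $\xi\in(\Z/q\Z)^\ell$. By Parseval's identity, $\Delta_J$ is the sum of $|\hat\mu(\xi)|^2$ over the nonzero $\xi$ supported in $J$.

By pairwise uniformity, the functions $x\mapsto\omega^{-ax_k}$, with $k\in[\ell]$ and $a\ne0$, are orthonormal on $C$. Let $e_k$ be the $k$th unit vector. Applying Bessel's inequality to the function $x\mapsto\omega^{\xi'\cdot x}$, we obtain
\[ \sum_{k\in[\ell]}\sum_{a\ne0}|\hat\mu(\xi'+ae_k)|^2\le1\qquad\text{for every }\xi'.\]
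Each $\xi$ of Hamming weight $s\ge1$ has the form $\xi'+ae_k$ with $\xi'$ of weight $s-1$, and there are at most $(q\ell)^{s-1}$ such $\xi'$. Hence the vectors of weight $s$ contribute at most $(q\ell)^{s-1}$ to $\sum_\xi|\hat\mu(\xi)|^2$.

Each of these vectors is supported in at most $\ell^{h-s}$ of the sets $J$. The required sum is therefore at most $\ell^{h-1}\sum_{s=1}^hq^{s-1}\le q^h\ell^{h-1}$.
\end{proof}

\begin{lemma}\label{lem:interpolation}
If $|J|=h\ge3$, then $|t(\mu_J)-p^h|\le q^{h+4}\Theta_h\Delta_J$.
\end{lemma}

\begin{proof}
Put $\rho=\max_a|f_J(a)-1|$, so that $\rho^2\le q^h\Delta_J$. If $\rho=0$, then $t(\mu_J)=p^h$. If $\rho>1$, the claim follows because both $t(\mu_J)$ and $p^h$ lie in $[0,\Theta_h]$, by Lemma~\ref{lem:entropy}. So assume that $0<\rho\le1$.

For $-1\le\theta\le1$, define
\[ \nu_\theta(a)=q^{-h}\Bigl(1+\frac\theta\rho\bigl(f_J(a)-1\bigr)\Bigr).\]
This is a probability distribution with uniform two-coordinate marginals. Thus $g(\theta)=t(\nu_\theta)$ is a polynomial of degree at most $q$ that takes values in $[0,\Theta_h]$ on $[-1,1]$. It satisfies $g(0)=p^h$ and $g(\rho)=t(\mu_J)$.

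Under the uniform distribution, the probability that all coordinates separate the sample remains $p^h$ after conditioning on the value of any one of the $q$ words. Consequently,
\[ g'(0)=\frac q\rho\sum_aq^{-h}\bigl(f_J(a)-1\bigr)p^h=0.\]
Applying Lemma~\ref{lem:markov} twice gives $|g''|\le q^4\Theta_h$ on $[-1,1]$. By Taylor's theorem, $|g(\rho)-g(0)|\le q^4\Theta_h\rho^2/2$, which proves the lemma.
\end{proof}

\subsection{The Bonferroni estimate}

\begin{proof}[Proof of Theorem~\ref{thm:pairwise}]
Fix an odd integer $k\ge3$ with $(k-1)\varepsilon>1$. Let $S_0=1$ and $S_h=\sum_{|J|=h}t(\mu_J)$ for $h\ge1$. By pairwise uniformity, $S_h=\binom\ell hp^h$ for $h\le2$. For $3\le h\le k$, Lemmas~\ref{lem:bessel} and~\ref{lem:interpolation} give
\[ \left|S_h-\binom\ell hp^h\right|\le q^{2h+4}\Theta_h\ell^{h-1}\le\ell^2e^{-3q+o(q)},\]
where the last step uses $\ell\le e^q$.

The Bonferroni inequality of order $k$ for the separation events gives $F(C)\ge\sum_{h=0}^k(-1)^hS_h$. The inequality of order $k+1$ for independent events gives
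\[ \sum_{h=0}^k(-1)^h\binom\ell hp^h\ge(1-p)^\ell-(\ell p)^{k+1}.\]
Moreover, $(\ell p)^{k+1}\le\ell^2p^3$ for all large $q$, since
\[ \ln\bigl(\ell^{k-1}p^{k-2}\bigr)\le\bigl(1-(k-1)\varepsilon\bigr)q+O_k(\ln q)<0.\]
Combining these estimates, we obtain
\[ F(C)\ge(1-p)^\ell-U,\qquad U=\ell^2e^{-3q+o(q)}.\]

For large $q$, we have $(1-p)^\ell\ge1-\ell p\ge3/4$ and $U\le1/4$. Using $-\ln(1-y)\le y/(1-y)$ with $y=U/(1-p)^\ell$, we find $-\ln F(C)\le-\ell\ln(1-p)+2U$. Dividing by $\ell(q-1)\ln2$ proves \eqref{eq:pairwise}.

Taking $\varepsilon=1-\alpha$ gives the upper bound in the second assertion. For the lower bound, we use \cite[Theorem 1.3]{LS2026}. It provides, for each prime-power divisor $s\ge3$ of $q$ and each $d\ge2$ with $\ell=(s^d-1)/(s-1)\le e^{\alpha q}$, a pairwise uniform code of length $\ell$ such that
\[ \Phi(C)-B_q\ge(1-o(1))\frac{(\ell-1)(s-1)\bigl(se^{-s/(2q)}-1\bigr)}{6(q-1)\ln2}\,p^3.\]
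The error term is uniform in $s$ and $d$. Every $q\ge3$ has such a divisor $s$, and the largest admissible $d$ gives $\ell\ge(e^{\alpha q}-1)/q$. The right-hand side is then $\exp((\alpha-3)q+o(q))$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Theorems~\ref{thm:rank} and~\ref{thm:moment} restrict the codes that could come close to the Fredman--Koml\'os bound. A code of rate $\Omega(qp_q)$ must contain a $q$-subset that is separated $\Omega(q)$ times more often than the average, and it must satisfy $\Lambda(C)=\Omega(qp_qN)$. We have not been able to exclude such codes. By Remark~\ref{rem:tree}, Lemma~\ref{lem:hansel} alone cannot do so.

\begin{problem}
Is $R_q=O(p_q\ln q)$? Is it at least true that $R_q=o(qp_q)$?
\end{problem}

For balanced codes, one of the two factors of $q$ remains.

\begin{problem}
For fixed $1<\delta\le2$, determine the order of $R_q(\delta)$, which lies between $p_q/q$ and $p_q$.
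\end{problem}

Li and Shi \cite[Problem 8.1]{LS2026} asked whether $\liminf_{q\to\infty}q^{-1}\ln(R_q-B_q)>-2$. By Theorem~\ref{thm:pairwise}, pairwise uniform inner codes of length at most $e^{\alpha q}$, with $\alpha<1$ fixed, cannot give an affirmative answer. For longer linear inner codes, Theorem~\ref{thm:linear} leaves room for a gain of at most a factor $(1+o(1))\ln q$. We do not know whether even a constant factor can be gained.

\end{document}
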